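\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\BB}{\mathbf B}
\newcommand{\ee}{\mathbf e}
\newcommand{\vv}{\mathbf v}
\newcommand{\APL}{A_{\mathrm{PL}}}

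\title{An integral Cartan model for homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any compact connected Lie group, and let $K$ be a closed connected subgroup whose torsion primes are invertible in the coefficient ring. We determine the singular cochain algebra of $G/K$ up to quasi-isomorphism. It is a Clifford-type deformation of a Koszul complex, governed by one power series that is obtained from root data by a Legendre transform. The quadratic term of this series has a closed formula in terms of Steenrod squares, and it determines the cup product. This solves the multiplicative extension problem of Gugenheim and May without inverting $2$ or the torsion primes of $G$. We also treat biquotients and determine the primes at which $G/T$ is formal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{What was known}
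Let $K\subset G$ be compact connected Lie groups. Cartan \cite{Car} showed that the real cochain algebra of $G/K$ is modelled by the Koszul complex $H^*(BK)\otimes H^*(G)$. Consequently
\begin{equation}\label{eq:tor}
H^*(G/K)\cong \Tor^{H^*(BG)}\bigl(H^*(BK),H^*(\mathrm{pt})\bigr).
\end{equation}
The effort to extend this to other coefficients is surveyed in \cite{Ca2}. Suppose that the torsion primes of $G$ and $K$ are invertible in a principal ideal domain of coefficients. The best previous results are as follows.

\begin{itemize}
\item Gugenheim--May \cite{GM} and Munkholm \cite{Mu} proved \eqref{eq:tor} additively. The product was left as an extension problem \cite[p.~viii]{GM}. It can differ from the product on $\Tor$, as $U(2)/U(1)=\mathbb{RP}^3$ shows over $\F_2$.
\item Franz \cite{F1} proved that \eqref{eq:tor} holds multiplicatively if $2$ is invertible. Carlson \cite{Ca1} extended this to biquotients, again inverting $2$.
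\item Horel \cite{Ho} proved that $E_2$-algebras over $\F_p$ with even polynomial cohomology are formal. He deduced multiplicative collapse at every prime, provided the maps on cohomology are surjective and linear on generators.
\end{itemize}
When the torsion primes of $G$ are not inverted, the case $K=1$ was treated by Kac \cite{Kac} modulo $p$ and by Duan--Zhao \cite{DZ} integrally. For smooth toric varieties, Franz \cite{F2} found the correction to the product at the prime $2$.

To my knowledge there has been no general formula for the ring $H^*(G/K)$ at the prime $2$ or at torsion primes of $G$. Nor has there been an integral version of Cartan's theorem on the level of cochain algebras. There the Koszul complex is wrong at every prime (Example~\ref{ex:PU}). We supply both.

\subsection{Definitions}
Fix a subring $k\subseteq\Q$, for instance $\Z$ or $\Z_{(p)}$. Coefficients are in $k$ unless indicated, and \emph{integral} means defined over $k$. A space $X$ is \emph{even} if it is connected and of finite type, and $H^*(X)$ is a finitely generated algebra, free over $k$ and concentrated in even degrees.

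Let $t=(t_1,\dots,t_n)$ be commuting variables of even degrees $\le0$. A \emph{potential} in a graded module $M$ is a series $W=\sum_{\alpha\ne0}W_\alpha t^\alpha\in M[[t]]$ of total degree $2$. We write $W_{(m)}$ for its part of order $m$ in $t$, and $O(m)$ for terms of order at least $m$.

Let $W$ be a potential in an evenly graded commutative algebra $P$, with $W_{(1)}=\sum W_it_i$. Define two dg $P$-algebras, in which $P$ is central and $|e_\alpha|=|W_\alpha|-1$:
\begin{align*}
\Cl_P(W)&=P\langle e_\alpha : 0\neq\alpha\in\mathbb N^n\rangle, & de_\alpha&=W_\alpha-\sum_{\beta+\gamma=\alpha}e_\beta e_\gamma,\\
\cl_P(W)&=P\langle e_1,\dots,e_n\rangle\Big/\Big(\big(\textstyle\sum t_ie_i\big)^2=W_{(2)}\Big), & de_i&=W_i.
\end{align*}
The relation is imposed coefficientwise in $t$. Thus $\cl_P(W)$ is the Koszul complex of $W_1,\dots,W_n$, with the Clifford product of the quadratic form $W_{(2)}$.

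Now let $P=k[y_1,\dots,y_N]$, with generators of positive even degree, and put $|\tau_j|=2-|y_j|$. Let $\Phi(\tau)$ be a potential in an evenly graded commutative algebra $R$, and $W(y,t)$ a potential in $P$. The equations
\begin{equation}\label{eq:crit}
\eta_j=\frac{\partial\Phi}{\partial\tau_j}(\zeta),\qquad \zeta_j=\frac{\partial W}{\partial y_j}(\eta,t)
\end{equation}
have a unique solution in $R[[t]]$ with $\zeta=O(1)$, found by iteration. Put
\[
\Phi\star W=\Phi(\zeta)-\sum_j\zeta_j\eta_j+W(\eta,t).
\]
This Legendre transform is the critical value of the right side as a function of $(\zeta,\eta)$.

Finally, in Section~\ref{sec:log} we attach to every even space $X$ a set $\cL(X)$ of potentials in $H^*(X;\Q)$. Theorem~\ref{C} describes it in elementary terms for the spaces arising from Lie groups.

\subsection{Results}
We consider the following setting.
\begin{quote}
$(*)$\quad $X\xrightarrow{f}B\xleftarrow{g}E$ are maps of even spaces with homotopy pullback $Z$, and $B$ is simply connected. The map $g^*$ is onto, with kernel generated by a regular sequence $x_1,\dots,x_n$. Moreover $H^*(X)=P/(r_1,\dots,r_c)$ for a regular sequence, possibly empty, in $P=k[y_1,\dots,y_N]$.
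\end{quote}
All these elements are homogeneous. Choose lifts $h_i\in P$ of $f^*x_i$, and form the potential
\[
L=\sum_l s_lr_l+\sum_i t_ih_i .
\]

\begin{main}[The cochain algebra]\label{A}
In the setting $(*)$ there exist $\Phi\in\cL(X)$ with $\Phi_{(1)}=\sum\tau_jy_j$, and $\Psi\in\cL(B)$ with $\Psi_{(1)}=\sum t_ix_i$ and $g^*\Psi=0$. For any such choice, the equation
\[
\Phi\star W=f^*\Psi
\]
is solved by a potential $W\in P[[s,t]]$ with $W_{(1)}=L$. For every such solution, $C^*(Z)$ and $\Cl_P(W)$ are quasi-isomorphic dg algebras.
\end{main}

For a class $a$ on an even space, let $\sigma(a)$ denote an integral lift of $\Sq^{|a|-2}a$. If $\frac12\in k$, put $\sigma(a)=0$. We can and do choose $\sigma(x_i)\in\ker g^*$.

\begin{main}[The cup product]\label{B}
In the setting $(*)$, the quadratic form
\begin{equation}\label{eq:q}
\frac12\Big(\sum_j\sigma(y_j)\Big(\frac{\partial L}{\partial y_j}\Big)^2-\sum_i f^*\sigma(x_i)\,t_i^2\Big)\in H^*(X;\Q)[s,t]
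\end{equation}
is integral. For any homogeneous lift to a quadratic form $q\in P[s,t]$ there is an isomorphism of graded rings
\[
H^*(Z)\cong H^*\big(\cl_P(L+q)\big).
\]
In particular $H^*(Z)\cong\Tor^{H^*(B)}(H^*(X),H^*(E))$ additively, and multiplicatively if $\frac12\in k$.
\end{main}

Both models remain valid after tensoring with any commutative $k$-algebra, so $k=\Z_{(p)}$ gives the results over $\F_p$. They apply to every diagram $X_1\to B_0\leftarrow X_2$ of even spaces with polynomial cohomology and $B_0$ simply connected: take $X=X_1\times X_2$ and let $g$ be the diagonal of $B_0$. No hypothesis on the maps is needed.

Call a compact connected Lie group \emph{torsion-free} if its cohomology with coefficients in $k$ is torsion-free. Its classifying space then has even polynomial cohomology \cite{Bo1}.

\begin{main}[Lie groups]\label{C}
Let $G$ be a compact connected Lie group with maximal torus $T$, and let $K,K'$ be closed connected subgroups. The setting $(*)$ holds in the following cases.
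\[
\begin{array}{c|c|c|c|c|c}
&\text{torsion-free groups}&Z&X&B&E\\ \hline
\mathrm{(a)}&G,\ K&G/K&BK&BG&\mathrm{pt}\\
\mathrm{(b)}&G,\ K,\ K'&(G/K)_{hK'}&BK'\times BK&BG\times BG&BG\\
\mathrm{(c)}&K\text{ only}&G/K&(G/T)_{hK}&BT&\mathrm{pt}
\end{array}
\]
The sets $\cL$ are determined as follows.
\begin{enumerate}
\item Let $K$ be torsion-free with maximal torus $S$, and write $H^*(BS)=k[z_1,\dots,z_d]$. A Weyl-invariant potential $F\in\Q[z][[t]]$ belongs to $\cL(BK)$ if and only if all the series
\[
\exp(\partial F/\partial z_j)\quad\text{and}\quad \partial F/\partial t_i
\]
belong to $k[z][[t]]$.
\item In case {\rm(c)}, arrange that $S\subset T$. Let $Y$ be the Borel construction for the action of $S$ on a Bott--Samelson resolution of $G/T$, and let $(z_j)$ be a basis of $H^2(Y)$. Then $F\in\cL(X)$ if and only if its pullback to $Y$ equals $\big(\sum z_j\log(1+\tau_j)\big)\star V$ for some potential $V$ in the polynomial ring $k[z]$.
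\end{enumerate}
\end{main}

Thus $W$ is computed order by order, by linear algebra, from the root data and the inclusions of maximal tori. Case (b) includes biquotients. Case (c) gives, for example, the integral cochain algebra of every compact connected Lie group. It also gives the collapse theorem
\[
H^*(G/K)\cong\Tor^{H^*(BT)}\big(H^*_K(G/T),k\big)
\]
for arbitrary $G$, additively in general and multiplicatively if $\frac12\in k$.

As an application we study formality of cochains as an associative dg algebra.

\begin{main}\label{D}
Complex and quaternionic partial flag manifolds, including Grassmannians, are formal over $\Z$. If $G$ is simply connected, then $G/T$ is formal over $\F_p$ if and only if $H^*(G;\Z)$ has no $p$-torsion.
\end{main}

We do not treat torsion primes of the subgroup, such as $K=SO(3)$ at $2$. Unlike \cite{F1}, we make no claim of naturality in the pair $(G,K)$.

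\subsection{Method and sources}
By Horel's theorem, $C^*(BG)$ and $C^*(BK)$ are separately $E_2$-formal at non-torsion primes. The map between them usually is not formal, and $W$ measures the failure. We compute $W$ by comparing integral $E_2$-formality with the rational formality given by differential forms.

Twisting elements are due to Kadeishvili \cite{Kad}, and the dg algebra of Lemma~\ref{lem:cl} is a small variant of a construction of Kadeishvili--Saneblidze \cite{KS}. The operation $\star$ is Voronov's pullback along a thick morphism \cite{Vo}. The proof of Theorem~\ref{thm:comp} uses the idea that such pullbacks are characterized by having multiplicative derivative \cite{Vo,Kh}. Higher Clifford algebras are familiar from matrix factorizations \cite{Dy}, and potentials describe group actions in characteristic zero in \cite{Te}. Section~\ref{sec:cup} is inspired by the study of products on regular quotient ring spectra \cite{St,JW}. The ``only if'' part of Theorem~\ref{D} follows an idea of Neumann \cite{Ne}. For related formality results at good primes, see \cite{AR}.

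\section{Twisting elements}

For an augmented dg algebra $A$ with augmentation ideal $\bar A$, let $\BB A$ be the bar construction. Our signs are $d[a]=-[da]$, and the length-one component of $d[a|b]$ is $(-1)^{|a|}[ab]$.

A \emph{brace algebra}, or homotopy Gerstenhaber algebra, is such an $A$ together with a product $*$ making $\BB A$ a dg bialgebra, subject to one condition: the length-one component of $[a_1|\cdots|a_p]*[b_1|\cdots|b_q]$ vanishes for $p\geq2$. For $p=1$ this component is written $[a\{b_1,\dots,b_q\}]$. We use the following standard facts \cite{MS,BF,Co}.
\begin{itemize}
\item A commutative augmented dg algebra is a brace algebra with zero braces.
\item Normalized cochains on a pointed simplicial set form a brace algebra, naturally, with $a\{b\}=\pm a\cup_1b$. This is part of an action of the surjection operad, which also contains $\cup_2$.
\item The brace operad is an $E_2$-operad. In arity $n$ it is a bounded complex of free $k[\Sigma_n]$-modules, and its homology is the Gerstenhaber operad. In its extreme degree it has a basis of iterated braces, indexed by labelled planar rooted trees.
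\end{itemize}

A \emph{twisting element} of $A$ is a potential $w$ in $\bar A$ with
\[
dw=w\{w\},\qquad\text{equivalently}\qquad d[w]+[w]*[w]=0 .
\]
The two forms agree because $[w]$ is odd, so that the shuffle terms cancel.

\begin{lemma}\label{lem:lift}
Let $A\to A'$ be a surjection of brace algebras whose kernel has no odd cohomology, and let $u$ be a twisting element of $A'$. Let $\mathcal I$ be a downward closed set of nonzero multi-indices. Suppose that lifts $w_\alpha$ of $u_\alpha$ are given for $\alpha\in \mathcal I$, and that they satisfy the coefficients of $dw=w\{w\}$ indexed by $\mathcal I$. Then they extend to a twisting element lifting $u$.
\end{lemma}

\begin{proof}
For any potential $w$, the element $o=w\{w\}-dw$ satisfies $[o]=d[w]+[w]*[w]$. Hence
\begin{equation}\label{eq:bianchi}
d[o]=[o]*[w]-[w]*[o].
\end{equation}
Proceed by induction on $|\alpha|$. For $\alpha\notin\mathcal I$ choose any lift $w_\alpha$. Then $o_\alpha$ has odd degree, lies in the kernel, and is a cocycle by \eqref{eq:bianchi}. So $o_\alpha=db$ with $b$ in the kernel. Replace $w_\alpha$ by $w_\alpha+b$.
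\end{proof}

In particular, if $A$ has no odd cohomology, every linear potential with cocycle coefficients extends to a twisting element. More generally, one may add cocycles of the kernel to the terms of order $m$ of a lift, and then choose the higher terms again.

Given a twisting element $w$, define $\delta=\sum t^\alpha\delta_\alpha$ by $\delta1=0$ and $\delta a=(-1)^{|a|-1}a\{w\}$ for $a\in\bar A$. Take length-one components in the Leibniz rule for $[a|b]*[w]$, in the Leibniz rule for $[a]*[w]$, and in the associativity of $[a]*[w]*[w]$. This gives, respectively,
\[
\delta(ab)=\delta(a)b+(-1)^{|a|}a\delta(b),\quad
(d\delta+\delta d)a=[w,a]+a\{dw\},\quad
\delta^2a=-a\{w\{w\}\},
\]
where $[\ ,\ ]$ is the graded commutator. So each $\delta_\alpha$ is a derivation, and
\begin{equation}\label{eq:curved}
d\delta+\delta d+\delta^2=[w,-],\qquad dw+\delta w=0.
\end{equation}
Let $\Cl_A(w)$ be obtained from $A$ by adjoining elements $e_\alpha$ with $[e_\alpha,a]=\delta_\alpha a$. This is the smash product of $A$ with a primitively generated tensor algebra, so the words in the $e_\alpha$ form a left $A$-basis. Put $\ee=\sum t^\alpha e_\alpha$.

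\begin{lemma}\label{lem:cl}
\begin{enumerate}
\item The rule $d\ee=w-\ee^2$ makes $\Cl_A(w)$ a dg algebra.
\item It has an exhaustive, bounded below filtration whose $E_1$-term is the Koszul complex of the classes of $w_1,\dots,w_n$ in $H^*(A)$.
\item Let $\phi\colon A\to A'$ be a morphism, and let $w$ be a twisting element in variables $(s,t)$ such that $\phi w$ does not involve $s$. Form $\Cl_{A'}(\phi w)$ using the variables $t$ only. Sending $e_\alpha$ to $0$ when $\alpha$ involves $s$, and to $e_\alpha$ otherwise, defines a dg algebra map $\Cl_A(w)\to\Cl_{A'}(\phi w)$. It is a quasi-isomorphism if the induced map of Koszul complexes is one.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:curved},
\[
d[\ee,a]=[w,a]-\delta^2a-\delta da=d\delta a,\qquad d^2\ee=dw-[w,\ee]=dw+\delta w=0 .
\]
This proves (1). Give $e_\alpha$ weight $|\alpha|$ and filter by the weight of words. The associated graded dg algebra is $A\otimes\Cl_k(0)$. Now $\Cl_k(0)$ is the cobar construction on the coalgebra dual to $k[t]$. Its cohomology is $\operatorname{Ext}_{k[t]}(k,k)=\Lambda(e_1,\dots,e_n)$. So $E_1=H^*(A)\otimes\Lambda(e_1,\dots,e_n)$, and $d_1$ is the derivation sending $e_i$ to the class of $w_i$. This proves (2). In (3) the relations are visibly preserved, and the last claim is the comparison theorem for spectral sequences.
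\end{proof}

For $A=P$ with zero braces, this construction is the algebra $\Cl_P(W)$ of the introduction.

\section{Resolving a polynomial algebra}

\begin{proposition}\label{prop:res}
Let $v$ be a twisting element of a brace algebra $C$, in variables $\tau_1,\dots,\tau_N$. Let $A$ be the brace algebra freely generated by the coefficients of a twisting element $\vv$ and by pairs $\xi_b,d\xi_b$, one for each homogeneous $b\in\bar C$. Define surjections
\[
P=k[y_1,\dots,y_N]\xleftarrow{\ \pi\ }A\xrightarrow{\ \phi\ }C
\]
by $\pi\vv=\sum\tau_jy_j$, $\pi\xi_b=0$, $\phi\vv=v$ and $\phi\xi_b=b$. Then $\pi$ is a quasi-isomorphism.
\end{proposition}

The generators $\vv_\alpha$ are attached in order of $|\alpha|$. Their prescribed differentials are cocycles by \eqref{eq:bianchi}, so $A$ is free as a graded algebra over the brace operad.

\begin{proof}
\emph{Step 1.} Let $V$ be a complex of free modules and $\Br(V)$ the free brace algebra on it. We claim that the algebra map
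\[
\theta\colon T(V[1])\to(\BB\Br(V),*)
\]
is a quasi-isomorphism. Both sides have the form $\bigoplus_n M(n)\otimes_{\Sigma_n}V[1]^{\otimes n}$, with $M(n)$ a bounded complex of free $k[\Sigma_n]$-modules. A quasi-isomorphism between such complexes is an equivariant homotopy equivalence. So it suffices to treat the multilinear part when $V$ has a basis of cocycles $a_1,\dots,a_n$ of degree $1$.

In multilinear degrees, $H^*(\Br(V))$ is the free graded commutative algebra on a basis of Lie monomials, all of degree $1$. Filter the bar construction by length. The multilinear part of $E_2$ is then free and concentrated in total degree $0$. It has one generator for each partition of $\{1,\dots,n\}$ together with a basic Lie monomial on each block. A block of size $b$ carries $(b-1)!$ such monomials, so the total rank is $n!$.

The complex lies in degrees $\ge0$. Hence its cohomology is its module of $0$-cocycles, which is free of rank $n!$. The length-one component of $[a_{j_1}]*\cdots*[a_{j_n}]$ is the sum of the planar trees obtained by grafting the leaves $a_{j_2},\dots,a_{j_n}$ successively onto $a_{j_1}$. Exactly one unbranched tree occurs, namely $a_{j_1}\{a_{j_2}\{\cdots\}\}$. So $\theta$ is a split injection between free modules of rank $n!$, and the claim follows.

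\emph{Step 2.} Give $\vv_\alpha$ weight $|\alpha|$, and give $\xi_b$, $d\xi_b$ and $y_j$ weight $1$. Let $\Omega$ be the free dg algebra on symbols $[\vv_\alpha]$, $[\xi_b]$, $[d\xi_b]$, with $d[\vv]=-[\vv]^2$ and $d[\xi_b]=-[d\xi_b]$. Filter the evident dg algebra map $\Omega\to\BB A$ by the number of generators. The filtration is finite in each weight, and the associated graded map is that of Step 1. So $\Omega\to\BB A$ is a quasi-isomorphism.

The algebra $\Omega$ is the free product of $\Cl_k(0)$ with the tensor algebra on a contractible complex. Its cohomology is therefore exterior on $[\vv_1],\dots,[\vv_N]$. These classes map to the exterior generators $[y_j]$ of $H^*(\BB P)=\Tor^P(k,k)$. Hence $\BB\pi$ is a quasi-isomorphism.

In weight $m$, the bar construction contains the shifted weight $m$ part of the algebra as a subcomplex. The quotient is finitely filtered by tensor products of parts of smaller weight. By induction on $m$, the map $\pi$ is a quasi-isomorphism.
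\end{proof}

If $H^*(C)$ is polynomial on the classes of $v_1,\dots,v_N$, then $\phi$ is also a quasi-isomorphism. This is the integral form of Horel's formality theorem.

\section{The logarithm of a twisting element}\label{sec:log}

\subsection{Definition}
Let $X$ be a pointed simplicial set, and let $\Omega_n$ be the rational polynomial forms on $\Delta^n$. Put $D(X)=\operatorname{Hom}(X,C^*(\Delta^\bullet;\Q)\otimes\Omega_\bullet)$. The natural maps
\[
C^*(X;\Q)\to D(X)\leftarrow \APL(X)
\]
are quasi-isomorphisms \cite[\S10]{FHT}. They are maps of algebras over the surjection operad, which acts $\Omega_\bullet$-linearly on the middle term. On $\APL(X)$ the braces and $\cup_2$ vanish.

Working with augmentation ideals, form the homotopy fibre product
\[
\cN(X)=C^*(X;\Q)\times_{D(X)}\big(D(X)\otimes\Omega_1\big)\times_{D(X)}\APL(X).
\]
Its projections to $C^*(X;\Q)$ and to $\APL(X)$ are surjective quasi-isomorphisms.

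Let $u$ be a twisting element of $C=C^*(X;\Q)$. Lift it to $\cN=\cN(X)$ by Lemma~\ref{lem:lift}. The image of the lift in $\APL(X)[[t]]$ is a cocycle. Denote its class by
\[
\Log u\in H^*(X;\Q)[[t]].
\]
This class is independent of the lift. Indeed, the map
\[
\cN\otimes\Omega_1\to(\cN\times\cN)\times_{C\times C}(C\otimes\Omega_1)
\]
is a surjective quasi-isomorphism. So any two lifts are the endpoints of a twisting element of $\cN\otimes\Omega_1$, and their images in $\APL(X)$ are cohomologous.

It follows that $\Log$ is natural in $X$ and commutes with substitution of variables. The base point plays no role, since all coefficients of a potential have degree at least $2$. Choosing lifts that agree in orders below $m$, we also get
\begin{equation}\label{eq:L}
u'-u=O(m)\ \Longrightarrow\ \Log u'-\Log u=\text{class of }(u'-u)_{(m)}+O(m+1).
\end{equation}
In particular $(\Log u)_{(1)}$ is the class of $u_{(1)}$. For an even space $X$ we define
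\[
\cL(X)=\{\Log u: u\text{ a twisting element of }C^*(X;k)\},
\]
allowing any finite list of variables.

\subsection{Two computations}

\begin{lemma}\label{lem:quad}
If $F\in\cL(X)$ and $F_{(1)}=\sum t_ix_i$, then $F_{(2)}+\frac12\sum\sigma(x_i)t_i^2$ is integral.
\end{lemma}

\begin{proof}
Choose the sign of $\cup_2$ so that $d(a\cup_2b)=a\{b\}+b\{a\}$ for even cocycles $a,b$. A twisting element $u$ satisfies $du_{(2)}=u_{(1)}\{u_{(1)}\}$. Therefore
\[
\kappa(u)=2u_{(2)}-u_{(1)}\cup_2u_{(1)}
\]
is a cocycle. The same formula defines a cocycle for a lift of $u$ to $\cN(X)$. Since $\cup_2$ vanishes on $\APL(X)$, the class of $\kappa(u)$ is $2(\Log u)_{(2)}$.

Thus $2F_{(2)}$ is integral. Modulo $2$, the cochain $a\cup_2b+b\cup_2a$ is the coboundary of $a\cup_3b$, and $a\cup_2a$ represents $\Sq^{|a|-2}a$. So $2F_{(2)}\equiv\sum\sigma(x_i)t_i^2$ modulo $2$.
\end{proof}

\begin{lemma}\label{lem:log}
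If $z_1,\dots,z_d\in H^2(X)$, then $\sum z_j\log(1+\tau_j)\in\cL(X)$.
\end{lemma}

\begin{proof}
For a $2$-cochain $u$, the values of $du$ and $u\{u\}$ on a $3$-simplex are, up to universal signs,
\[
u_{123}-u_{023}+u_{013}-u_{012}\qquad\text{and}\qquad u_{023}u_{012}-u_{013}u_{123}.
\]
So there is a sign $\epsilon$ such that, for variables of degree $0$, the equation $du=u\{u\}$ says that $1+\epsilon u$ is a multiplicative $2$-cocycle. Hence, for rational $2$-cocycles $c_j$,
\[
u=\epsilon\big(\exp(\epsilon\textstyle\sum\lambda_jc_j)-1\big)
\]
is a twisting element in the variables $\lambda$. The universal example $K(\Q,2)^d$ shows that $\Log u=\sum\ell_j(\lambda)[c_j]$ for universal series $\ell_j=\lambda_j+O(2)$. Replacing $(c,\lambda)$ by $(2c,\lambda/2)$ does not change $u$. Thus $\ell_j(\lambda)=2\ell_j(\lambda/2)$, and so $\ell_j=\lambda_j$.

Now let $c_j$ be integral cocycles representing $z_j$, and substitute $\lambda_j=\log(1+\tau_j)$. Then $u=\epsilon(\prod(1+\tau_j)^{\epsilon c_j}-1)$. This is integral because $k$ is closed under binomial coefficients.
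\end{proof}

\subsection{The composition formula}

\begin{theorem}\label{thm:comp}
Let $v$ be a twisting element of $C^*(X)$, and let $A,\pi,\phi$ be as in Proposition~\ref{prop:res}. For every twisting element $w$ of $A$,
\[
\Log(\phi w)=(\Log v)\star(\pi w).
\]
\end{theorem}

\begin{proof}
Put $\Phi=\Log v$ and $W=\pi w$. Lift $\phi$ to a morphism $A\to\cN(X)$, by lifting $v$ and the images of the $\xi_b$. Let $\psi\colon A\to\APL(X)$ be its projection. Then $\Log(\phi w')$ is the class of $\psi w'$, for every twisting element $w'$ of $A$.

Apply Lemma~\ref{lem:lift} to $\pi$. It gives a twisting element $\hat w$ in the variables $(\tau,t)$ such that
\[
\hat w|_{t=0}=\vv,\qquad \hat w|_{\tau=0}=w,\qquad \pi\hat w=\textstyle\sum\tau_jy_j+W.
\]
Let $F(\tau,t)$ be the class of $\psi\hat w$. Then $F(\tau,0)=\Phi$ and $F(0,t)=\Log(\phi w)$.

Consider the operator on $(\BB A)[[\tau,t]]$ given by $d$ plus the $*$-commutator with $[\hat w]$. It has square zero and kills $1$. It is a coderivation because $[\hat w]$ is primitive. Its first two components thus give a twisted differential on $\bar A[[\tau,t]]$ and a $k[[\tau,t]]$-bilinear product on the resulting cohomology. Differentiating $d[\hat w]+[\hat w]*[\hat w]=0$ shows that the partial derivatives of $\hat w$ are twisted cocycles.

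This construction is natural. In $P$ and in $\APL(X)$ it changes nothing, because their bar constructions are commutative. The map $\pi$ remains a quasi-isomorphism after twisting, as one sees from the complete $(\tau,t)$-adic filtration. We obtain a multiplicative $k[[\tau,t]]$-linear map
\[
\chi=H(\psi)H(\pi)^{-1}\colon\bar P[[\tau,t]]\to H^*(X;\Q)[[\tau,t]].
\]
Being linear, it is $(\tau,t)$-adically continuous. The partial derivatives of $\hat w$ show that $\chi(y_j)=\partial F/\partial\tau_j$ and $\chi(\partial W/\partial t_i)=\partial F/\partial t_i$. Therefore $F$ satisfies the Hamilton--Jacobi equations
\[
\frac{\partial F}{\partial t_i}=\frac{\partial W}{\partial t_i}\Big(\frac{\partial F}{\partial\tau},t\Big),\qquad F(\tau,0)=\Phi(\tau).
\]
Over $\Q$ these equations determine $F$, by induction on the order in $t$.

Now put $F'=\Phi\star(\sum\tau_jy_j+W)$. When differentiating a critical value one may hold the critical point fixed. So $\partial F'/\partial\tau_j=\eta_j$ and $\partial F'/\partial t_i=(\partial W/\partial t_i)(\eta,t)$. At $t=0$ we have $\zeta=\tau$, so $F'(\tau,0)=\Phi(\tau)$. Hence $F=F'$. Setting $\tau=0$ finishes the proof.
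\end{proof}

We record two properties of $\star$. Write $a\mapsto\bar a$ for the algebra map sending $y_j$ to the coefficient of $\tau_j$ in $\Phi$. Then
\begin{gather}
\Phi\star W=\bar W_{(1)}+\bar W_{(2)}+\Phi_{(2)}\big(\overline{\partial W_{(1)}/\partial y}\big)+O(3),\label{eq:S1}\\
W'-W=O(m)\ \Longrightarrow\ \Phi\star W'-\Phi\star W=\bar W'-\bar W+O(m+1).\label{eq:S2}
\end{gather}
The first follows by expanding at $\eta=\bar y$. For the second, the critical point moves by $O(m)$, and this contributes only $O(2m)$ to the critical value.

\section{Proof of Theorem \ref{A}}

Let $X$ be even, and let $P\to H^*(X)$ be a surjection from a polynomial algebra, with kernel $I$. By Lemma~\ref{lem:lift} there is a twisting element $v$ of $C^*(X)$ whose logarithm $\Phi$ has linear term $\sum\tau_jy_j$. Fix any such $v$, and let $A,\pi,\phi$ be as in Proposition~\ref{prop:res}. The long exact sequence gives $H^*(\ker\phi)\cong I$, which is concentrated in even degrees.

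\begin{lemma}\label{lem:real}
Let $1\le m\le\infty$. Let $u$ be a twisting element of $C^*(X)$ and $W$ a potential in $P$ with $\Phi\star W=\Log u+O(m)$. Then there is a twisting element $w$ of $A$ with $\phi w=u$ and $\pi w=W+O(m)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:lift} gives a lift $w$ of $u$. Suppose that $\pi w=W+O(j)$ with $j<m$. Theorem~\ref{thm:comp} gives $\Phi\star\pi w=\Log u$. By \eqref{eq:S2}, the coefficients of $(W-\pi w)_{(j)}$ vanish in $H^*(X;\Q)$. They lie in $I$, because $H^*(X)$ is torsion-free.

Represent them by cocycles of $\ker\phi$, add these to $w_{(j)}$, and choose the higher terms again. The new lift satisfies $\pi w=W+O(j+1)$. The terms of order below $j$ have not changed, so the process converges also when $m=\infty$.
\end{proof}

\begin{corollary}\label{cor:L}
\begin{enumerate}
\item $\cL(X)=\{\Phi\star W: W\text{ a potential in }P\}$.
\item If $F,F'\in\cL(X)$ and $F'-F=O(m)$, then $(F'-F)_{(m)}$ is integral.
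\item Let $j\colon Y\to X$ be a map of even spaces such that $j^*$ is split injective. A potential $F$ in $H^*(X;\Q)$ lies in $\cL(X)$ if and only if $j^*F\in\cL(Y)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Twisting elements lift along both $\pi$ and $\phi$, so (1) follows from Theorem~\ref{thm:comp}.

For (2), write $F=\Phi\star W$. By Lemma~\ref{lem:real}, $F'=\Phi\star W'$ with $W'=W+O(m)$. Now apply \eqref{eq:S2}.

One direction of (3) is naturality. For the other, suppose that $\Phi\star W=F+O(m)$. By (2) for $Y$, the error of order $m$ has integral pullback, so it is integral. Lift it to $P$ and add it to $W$. By induction $F$ has the form $\Phi\star W$.
\end{proof}

In particular $\cL$ is invariant under weak equivalences.

\begin{proof}[Proof of Theorem~\ref{A}]
We may assume that $g$ is an inclusion of simplicial sets and that $f$ is a Kan fibration. Then $Z=f^{-1}(E)$. Choose a base point in $Z$. We have already seen that $\Phi$ exists, and any allowed $\Phi$ is the logarithm of some $v$ as above.

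The complex $C^*(B,E)$ has cohomology $\ker g^*$, which is even. By Lemma~\ref{lem:lift} it contains a twisting element $u$ whose linear term represents $\sum t_ix_i$. So $\Psi=\Log u$ is an allowed choice.

Every allowed $\Psi$ arises from such a relative twisting element. Indeed, suppose that $\Log u=\Psi+O(m)$. The error of order $m$ is integral by Corollary~\ref{cor:L}(2), and it lies in $\ker g^*$. By \eqref{eq:L} we can remove it by adding relative cocycles to $u_{(m)}$. So we may assume that $\Log u=\Psi$.

Regard $f^*u$ as a twisting element in the variables $(s,t)$. We have $\Phi\star L=f^*\Psi+O(2)$. Lemma~\ref{lem:real} with $m=2$ and Theorem~\ref{thm:comp} then give a solution $W$ with $W_{(1)}=L$.

Conversely, let $W$ be any such solution. Lemma~\ref{lem:real} with $m=\infty$ gives $w$ with $\pi w=W$ and $\phi w=f^*u$. Since $f^*u$ vanishes on $Z$, Lemma~\ref{lem:cl} provides dg algebra maps
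\begin{equation}\label{eq:zig}
\Cl_P(W)\longleftarrow\Cl_A(w)\longrightarrow\Cl_{C^*(X)}(f^*u)\longrightarrow C^*(Z).
\end{equation}
The third algebra is formed with the variables $t$ only.

The first map induces an isomorphism of Koszul complexes. The second induces the map from the Koszul complex of $(r,h)$ over $P$ to that of $h$ over $P/(r)$. This is a quasi-isomorphism because $r$ is regular. So the first two maps are quasi-isomorphisms.

Likewise $\Cl_{C^*(B)}(u)\to C^*(E)$ is a quasi-isomorphism, because $x$ is regular. Its source is a semifree left $C^*(B)$-module: order the basis words by weight, and then by decreasing length. Moreover
\[
\Cl_{C^*(X)}(f^*u)=C^*(X)\otimes_{C^*(B)}\Cl_{C^*(B)}(u).
\]
So the last map of \eqref{eq:zig} is the canonical map $C^*(X)\otimes^{\mathbb L}_{C^*(B)}C^*(E)\to C^*(Z)$. It is a quasi-isomorphism by the Eilenberg--Moore theorem \cite{EM}, since $B$ is simply connected and the spaces have finite type.
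\end{proof}

All the algebras in \eqref{eq:zig} are flat over $k$, and $Z$ has finite type. So the theorem persists after tensoring with any commutative $k$-algebra.

\section{Proof of Theorem \ref{B}}\label{sec:cup}

We first show that the terms of $W$ of order at least $3$ do not affect the cup product.

\begin{proposition}\label{prop:cup}
Let $W$ be a potential in an evenly graded commutative algebra $P$. The $P$-linear map
\[
\iota\colon\cl_P(W)\to\Cl_P(W),\qquad e_{i_1}\cdots e_{i_p}\mapsto e_{i_1}\cdots e_{i_p}\quad(i_1<\dots<i_p),
\]
is a $P$-linear homotopy equivalence, and it is multiplicative up to $P$-linear homotopy.
\end{proposition}

\begin{proof}
By base change it suffices to treat the universal case, where $P$ is the polynomial ring $U=k[W_\alpha:\alpha\ne0]$. Introduce an additional grading by
\[
\nu(W_\alpha)=|\alpha|-2,\qquad \nu(e_\alpha)=|\alpha|-1.
\]
Both products and $\iota$ preserve $\nu$, and both differentials lower it by one. Write $M=\cl_U(W)$.

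The chain map $\iota$ is a quasi-isomorphism by Lemma~\ref{lem:cl}(2). Its source and target are semifree, so it has a homotopy inverse $\rho$ preserving $\nu$. We must show that the chain map
\[
\Delta\colon M\otimes_UM\to\Cl_U(W),\qquad a\otimes b\mapsto\iota(ab)-\iota(a)\iota(b),
\]
is null-homotopic. The Koszul augmentation $\varepsilon\colon M\to U/(W_1,\dots,W_n)$ is a quasi-isomorphism, and $M\otimes_UM$ is semifree. So it is enough to prove that $\varepsilon\rho\Delta=0$.

The values of $\varepsilon\rho\Delta$ on basis elements have $\nu=0$. They lie in $k[W_\alpha:|\alpha|\ge2]$, so they involve only the $W_\alpha$ with $|\alpha|=2$. We may therefore check that they vanish after setting $W_\alpha=0$ for $|\alpha|\ge3$.

After this specialization there is a dg algebra map $\varpi\colon\Cl\to\cl$ with $e_i\mapsto e_i$ and $e_\alpha\mapsto0$ for $|\alpha|\geq2$. It satisfies $\varpi\iota=\mathrm{id}$. Hence $\varpi\Delta=0$ and $\rho\simeq\varpi$, so $\varepsilon\rho\Delta$ is null-homotopic. The Hom complex containing this map has zero differential, because $W_1,\dots,W_n$ vanish in its target. Thus $\varepsilon\rho\Delta=0$.
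\end{proof}

By homotopy transfer, $\Cl_P(W)$ may thus also be viewed as a $P$-linear $A_\infty$-structure on the finite Koszul complex.

\begin{proof}[Proof of Theorem~\ref{B}]
Use Lemma~\ref{lem:quad} and \eqref{eq:L}. By adding cocycles to $v_{(2)}$ and relative cocycles to $u_{(2)}$, we can arrange that
\[
\Phi_{(2)}=-\tfrac12\sum\sigma(y_j)\tau_j^2,\qquad \Psi_{(2)}=-\tfrac12\sum\sigma(x_i)t_i^2 .
\]
Let $W$ be a solution as in Theorem~\ref{A}. By \eqref{eq:S1}, the image of $W_{(2)}$ in $H^*(X)[s,t]$ is the form \eqref{eq:q}, which is therefore integral.

For any lift $q$ we have $\Phi\star(L+q)=f^*\Psi+O(3)$. Lemma~\ref{lem:real} with $m=3$ gives a solution $W=L+q+O(3)$. Theorem~\ref{A} and Proposition~\ref{prop:cup} now give the ring isomorphism, also after any extension of scalars.

The Koszul complex of $(r,h)$ is quasi-isomorphic to the Koszul complex of $f^*x$ over $H^*(X)$, which computes the stated $\Tor$. If $\frac12\in k$ we may take $q=0$, and this comparison is then multiplicative.
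\end{proof}

When $H^*(X)$ and $H^*(B)$ are polynomial on generators of degree $2$ and $E$ is a point, the coefficients of \eqref{eq:q} have the same form as the twisting terms found by Franz for toric varieties \cite{F2}.

\section{Proof of Theorem \ref{C}}

\subsection{The setting}
Cases (a) and (b) satisfy $(*)$ because the classifying spaces have even polynomial cohomology and $(G/K)_{hK'}\simeq BK'\times^h_{BG}BK$.

In case (c) we have $X\simeq BT\times^h_{BG}BK$, so the homotopy fibre of $X\to BT$ is $G/K$. The Serre spectral sequence of $G/T\to X\to BK$ collapses for parity reasons. So $X$ is even, and $R=H^*(X)$ is finite free over $H^*(BK)$, with fibre $H^*(G/T)$.

For every prime field $\F$, the ring $H^*(G/T;\F)$ is a complete intersection \cite{Kac}, \cite[Lemma 2.5]{DZ}. For each residue field $\F$ of $k$, including $\Q$, this ring is the quotient of $R\otimes\F$ by a regular sequence. Hence $R\otimes\F$ is a complete intersection of dimension $\rk K$.

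Choose a surjection $P=k[y_1,\dots,y_N]\to R$, with kernel $I$. Since $R$ is flat, $(I/\bar PI)\otimes\F$ has dimension $N-\rk K$ for every residue field $\F$. So the finitely generated module $I/\bar PI$ is free. Lift a homogeneous basis to a sequence $r$ in $I$. It generates $I$ and is regular over every residue field. Since $P$ is finite free in each degree, $r$ is regular over $k$. This proves $(*)$.

\subsection{Proof of (1)}
The map $H^*(BK)\to H^*(BS)$ is split injective, since the Serre spectral sequence with fibre $K/S$ collapses. By Corollary~\ref{cor:L}(3) we may assume that $K=S$.

Let $\mathcal M$ be the set of potentials satisfying the integrality conditions in (1). It is an additive group. Put $\Phi=\sum z_j\log(1+\tau_j)$. By Lemma~\ref{lem:log} and Corollary~\ref{cor:L}(1), the set $\cL(BS)$ consists of the series $F=\Phi\star W$ with $W$ integral. For such an $F$, the equations \eqref{eq:crit} and differentiation of the critical value give
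\begin{equation}\label{eq:torus}
\eta_j=\frac{z_j}{1+\zeta_j},\quad \zeta_j=\frac{\partial W}{\partial z_j}(\eta,t),\quad
\exp\frac{\partial F}{\partial z_j}=1+\zeta_j,\quad \frac{\partial F}{\partial t_i}=\frac{\partial W}{\partial t_i}(\eta,t).
\end{equation}
The first two equations show that $\eta$ and $\zeta$ are integral. The last two then show that $\cL(BS)\subset\mathcal M$.

Every potential $F$ in $\Q[z]$ has degree $2$, so it satisfies Euler's identity
\begin{equation}\label{eq:euler}
F=\sum_j z_j\frac{\partial F}{\partial z_j}+\sum_i\frac{|t_i|}2\,t_i\frac{\partial F}{\partial t_i}.
\end{equation}
If $F\in\mathcal M$ and $F=O(m)$, then all partial derivatives of $F_{(m)}$ are integral. By \eqref{eq:euler}, so is $F_{(m)}$.

Now let $F\in\mathcal M$ be arbitrary, and suppose that $F-\Phi\star W=O(m)$ with $W$ integral. This difference lies in $\mathcal M$, so its term of order $m$ is integral. Add that term to $W$. By \eqref{eq:S2} and induction, $F\in\cL(BS)$.

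\subsection{Proof of (2)}
A Bott--Samelson resolution is an iterated $\mathbb{CP}^1$-bundle whose cohomology is generated in degree $2$, with a $T$-equivariant map of degree one to $G/T$ \cite{BS}. By the Leray--Hirsch theorem, $Y$ is even and $H^*(Y)$ is generated in degree $2$. Both maps in
\[
H^*_K(G/T)\to H^*_S(G/T)\to H^*(Y)
\]
are split injective. For the first this follows from the collapse of the Serre spectral sequence with fibre $K/S$. For the second, the equivariant pushforward is a left inverse. Now apply Lemma~\ref{lem:log} and parts (1) and (3) of Corollary~\ref{cor:L}. \qed

\section{Examples and formality}

\begin{example}\label{ex:PU}
Consider $PU(n)=U(n)/U(1)$, with $P=\Z[y]$ and $h_i=\binom ni y^i$. For $n=2$ we take $\sigma(y)=y$, $\sigma(c_1)=c_1$ and $\sigma(c_2)=c_1c_2$. Then
\[
q=yt_1^2+4y^2t_1t_2+y^3t_2^2 .
\]
Modulo $2$ we obtain $e_1^2=y$, and the cohomology ring is $\F_2[e_1]/(e_1^4)$, as it should be.

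For general $n$ we can choose $\Psi$ to restrict to $c_1\log(1+t_1)$ on the $t_1$-axis. On that axis $W=y((1+t_1)^n-1)$. For $n=p$ prime this is $yt_1^p$ modulo $p$. Correspondingly, the $p$-fold Massey power of a generator of $H^1(PU(p);\F_p)$ is nonzero, being its Bockstein up to sign \cite{Kr}. This Massey power vanishes in the undeformed Koszul algebra. So that algebra is not a model for $C^*(PU(p);\F_p)$, although for odd $p$ it has the right cohomology ring.
\end{example}

\begin{example}
Take $G=G_2$, $K=1$ and $k=\Z$ in case (c). Here
\[
H^*(G_2/T)=\Z[y_1,y_2,y_3]/(y_1^2+y_1y_2+y_2^2,\ 2y_3-y_1^3,\ y_3^2),\qquad |y_3|=6,
\]
and $(h_1,h_2)=(y_1,y_2)$. The coefficient of $s_1^2$ in \eqref{eq:q} is
\[
\tfrac12\big(y_1(2y_1+y_2)^2+y_2(y_1+2y_2)^2\big)=\tfrac32y_1^3=3y_3 .
\]
In the cohomology of the model, $y_1=y_2=2y_3=0$. So the generator of $H^3(G_2;\Z)$ squares to the nonzero $2$-torsion class $y_3$, in agreement with \cite{DZ}.
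\end{example}

\begin{proof}[Proof of Theorem~\ref{D}]
In case (a) with $\rk K=\rk G$, the sequence $h$ is regular. Let $I=(h)$. If all coefficients of $W$ lie in $I$, then $e_\alpha\mapsto0$ defines a quasi-isomorphism $\Cl_P(W)\to P/I$, by Lemma~\ref{lem:cl}. The same holds modulo $p$. We use this criterion in the first three steps.

\emph{Step 1: partial flag manifolds.} Let $G=U(n)$ or $Sp(n)$, let $G_1=U(1)$ or $Sp(1)$, and let $K\supset G_1^n$ be block diagonal. Then $H^*(BK)$ and $H^*(BG)$ are rings of invariants of permutation groups acting on $H^*(BG_1^n)=\Z[z_1,\dots,z_n]$.

Choose $\varphi(z,\lambda)\in\cL(BG_1)$ with linear term $\lambda z$, and put $\Phi_0=\sum_j\varphi(z_j,\lambda_j)$. This lies in $\cL(BG_1^n)$ by Theorem~\ref{C}(1). It is invariant under simultaneous permutations of $z$ and $\lambda$. Hence
\[
\Phi=\Phi_0\star\sum\tau_jy_j\qquad\text{and}\qquad\Psi=\Phi_0\star\sum t_ix_i
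\]
are invariant under the respective permutation groups. By Corollary~\ref{cor:L} they lie in $\cL(BK)$ and $\cL(BG)$. The chain rule in \eqref{eq:crit} gives $\Phi\star L=\Psi$. So $W=L$, and $G/K$ is formal over $\Z$.

\emph{Step 2: most non-torsion primes.} Let $k=\Z_{(p)}$. Products of formal spaces are formal, so we may assume that $G$ is simple. Write $H^*(BT)=k[z]$. As in Step 1, it suffices to find $\Phi\in\cL(BT)$ with linear term $\sum\tau_jz_j$ that is invariant under the simultaneous Weyl action on $z$ and the dual variables $\tau$.

Type $A$ is covered by Step 1. In types $B$, $C$, $D$ with $p$ odd, use the standard coordinates and take
\[
\Phi=\sum z_j\log\frac{1+\tau_j/2}{1-\tau_j/2}.
\]
In the exceptional types, let $\mathsf h$ be the Coxeter number and suppose that $p\nmid2\mathsf h$. Let $\ell$ be the weight with coordinates $\ell_j=\log(1+\lambda_j)$. Put
\[
\tau=\frac1{2\mathsf h}\sum_{\text{roots }\alpha}e^{\langle\ell,\alpha^\vee\rangle}\alpha .
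\]
This is equivariant in $\ell$ and integral in $\lambda$. Its constant term vanishes. Its linear term is the identity, by Schur's lemma and because there are $\mathsf h\cdot\rk G$ roots. So $\lambda$ is an integral series in $\tau$, and $\Phi=\sum z_j\ell_j(\tau)$ works.

By the list of torsion primes \cite{Bo2}, the only remaining non-torsion cases are $Sp(n)$ at $2$ and $G_2$ at $3$.

\emph{Step 3: the two remaining cases.} Take $\Phi=\sum z_j\log(1+\tau_j)$ and any $\Psi$, so that \eqref{eq:torus} holds with $F=\Psi$. Let $\Gamma$ be a subgroup of the Weyl group fixing no nonzero cocharacter, and let $V$ be a subspace of $\pi_1(T)\otimes\F_p$ fixed pointwise by $\Gamma$.

For a cocharacter $\mu$, let $Q_\mu$ be the restriction to $V$ of the integral series $\exp(\partial_\mu\Psi)$. It is multiplicative in $\mu$, and $Q_{\gamma\mu}=Q_\mu$ for $\gamma\in\Gamma$. Since $\sum_\gamma\gamma\mu=0$, we get $Q_\mu^{|\Gamma|}=1$. The group $1+(t)\F_p[V][[t]]$ is torsion-free, so $Q_\mu=1$.

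By \eqref{eq:torus}, on $V$ we therefore have $\zeta=0$ and $\eta=z$. Hence, on $V$,
\[
\partial W/\partial z_j=0,\qquad \partial W/\partial t_i=\partial\Psi/\partial t_i .
\]
The coefficients of $\partial\Psi/\partial t_i$ are integral invariants of positive degree, so they lie in $I$. By \eqref{eq:euler}, the coefficients of $W|_V$ lie in $I|_V$.

For $Sp(n)$ at $2$, take $\Gamma=\{\pm1\}$ and let $V$ be the whole space. The criterion then applies directly.

For $G_2$ at $3$, take $\Gamma=\Sigma_3$, permuting coordinates $z_1,z_2,z_3$ with sum zero. Put $a=z_1-z_2$ and $b=z_1$, and let $V=\{a=0\}$. Modulo $3$,
\[
I=(z_1^2+z_1z_2+z_2^2,\ (z_1z_2z_3)^2)=(a^2,b^6).
\]
We have shown that $W|_{a=0}$ is divisible by $b^6$ and that $\partial W/\partial a$ vanishes at $a=0$. So the coefficients of $W$ lie in $I$.

\emph{Step 4: the converse.} Suppose that $G/T$ is formal over $\F_p$, and put $R=H^*(G/T;\F_p)$. Then $H^*(\Omega(G/T);\F_p)\cong\Tor^R(\F_p,\F_p)$. The Artinian complete intersection $R$ has a minimal presentation with $N$ generators $y_j$ and $N$ relations $r_j$. By Tate's resolution \cite{Ta}, the Poincar\'e series of this $\Tor$ is
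\[
\prod_{j=1}^N\frac{1+x^{|y_j|-1}}{1-x^{|r_j|-2}} .
\]
It has a pole of order $N$ at $x=1$.

On the other hand $\Omega(G/T)\simeq T\times\Omega G$ has torsion-free homology \cite{Bott}. So the series equals the rational one, whose pole has order $\rk G$. Hence $N=\rk G=\dim R^2$, and $R$ is generated in degree $2$. By Borel \cite{Bo2}, this implies that $G$ has no $p$-torsion.
\end{proof}

\end{document}
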